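\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,enumitem,hyperref}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\Lbar}{\overline{\Lambda}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\Alph*)}

\title{Simultaneous preperiodic portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $d-1$ distinct points of an algebraically closed field of characteristic zero, can one prescribe the preperiod $M$ and the eventual period $N$ of each of them under a polynomial $z^d+c_{d-2}z^{d-2}+\dots+c_0$? This problem is due to Ghioca, Nguyen, and Tucker, and Doyle solved it for $d=2$. We show that for every $d\ge 3$ and every choice of points the answer is yes as soon as one of the sums $M+N$ exceeds an absolute constant. We also treat $\ell$ marked points in arbitrary $\ell$-parameter families of rational maps. There we prove a several-parameter form of the Ingram--Silverman conjecture over function fields, with an asymptotic formula for the number of solutions.
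\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic zero. Let $f\in K(z)$ have degree $d\ge2$, and write $f^n$ for its $n$th iterate. A point $x\in\bbP^1(K)$ has \textbf{portrait} $(M,N)$ if $f^M(x)$ is the first periodic point in its orbit and has exact period $N$. Baker \cite{baker} determined which periods occur for a fixed polynomial. In the dual problem, the points are fixed and the map varies.

Call a polynomial \textbf{normal} if it has the form $z^d+c_{d-2}z^{d-2}+\dots+c_0$. There are $d-1$ coefficients, so one may hope to control $d-1$ orbits. The following question motivated the work of Ghioca, Nguyen, and Tucker \cite{gnt}.

\begin{ques}\label{q:poly}
Given distinct $x_0,\dots,x_{d-2}\in K$ and portraits $(M_0,N_0),\dots,(M_{d-2},N_{d-2})$, is there a normal polynomial of degree $d$ for which each $x_i$ has portrait $(M_i,N_i)$?
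\end{ques}

They proved that there is one if the portraits are chosen successively, each outside a finite set that depends on the points and portraits already chosen \cite[\S2]{gnt}. This says nothing, for instance, when the portraits are all equal. Doyle \cite{doyle1} listed all counterexamples for $d=2$. One of them is that $-1/2$ never has period $2$ under $z^2+c$.

That counterexample has a relative in every degree $d\ge3$. Take $x_0=-1/d$, and let $x_1,\dots,x_{d-2}$ be the points $x_0+\zeta$ with $\zeta^{d-1}=1$ and $\zeta\ne1$. The normal polynomials fixing $x_1,\dots,x_{d-2}$ are
\[
f(z)=z+\frac{(z-x_0)^{d-1}-1}{z-x_0-1}\,\bigl(z^2+((d-2)x_0-1)z+t\bigr),\qquad t\in K.
\]
Expressing $t$ in terms of $y=f(x_0)$ gives $f(y)-x_0=(y-x_0)^d$. So $x_0$ cannot have period $2$. Our first result says that failures occur only when all of the portraits are small, in a sense that depends neither on the points nor on the degree.

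\begin{thm}\label{thm:poly}
There is an absolute constant $n_0$ such that the following hold for every $d\ge3$.
\begin{enumerate}
\item Any $d-2$ distinct points of $K$ can be given any $d-2$ portraits by a normal polynomial of degree $d$.
\item Question~\ref{q:poly} has an affirmative answer whenever $M_i+N_i\ge n_0$ for at least one $i$.
\end{enumerate}
\end{thm}

The same problem can be posed in any family. Let $\Lambda$ be a smooth irreducible quasi-projective variety of dimension $\ell\ge1$ over $K$. For $1\le i\le\ell$, let $f_i$ be an algebraic family of rational maps of degree $d_i\ge2$ parametrized by $\Lambda$, and let $a_i:\Lambda\to\bbP^1$ be a morphism. We also regard $f_i$ and $a_i$ as a map and a point over the field $K(\Lambda)$.

\begin{ques}\label{q:gen}
Given portraits $(M_1,N_1),\dots,(M_\ell,N_\ell)$, for how many $\lambda\in\Lambda$ does each $a_i(\lambda)$ have portrait $(M_i,N_i)$ under $f_{i,\lambda}$?
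\end{ques}

Let $\nu$ be the number of isolated such $\lambda$. For $\ell=1$, the assertion that $\nu>0$ for almost all portraits is the function field form of a conjecture of Ingram and Silverman \cite{is}. It was corrected by Faber and Granville \cite{fg}, and corrected again and proved in \cite{gnt}; see \cite{doyle2} for the family $z^d+t$. The corrections concern the following condition. A portrait $(M,N)$ is \textbf{admissible} for $(f_i,a_i)$ if $M=0$, or if $f_i$ has a point of portrait $(1,N)$ over $\overline{K(\Lambda)}$ and is not totally ramified at $f_i^{M-1}(a_i)$. An inadmissible portrait cannot be realized on a dense subset of $\Lambda$.

For $\ell\ge2$ there is a further obstruction, since two of the pairs $(f_i,a_i)$ might coincide. To measure their independence, let $\delta(n_1,\dots,n_\ell)$ be the degree of the map
\[
\bigl(f_1^{n_1}(a_1),\dots,f_\ell^{n_\ell}(a_\ell)\bigr):\Lambda\to(\bbP^1)^\ell,
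\]
taken to be $0$ if the map is not dominant, and put
\[
V:=\lim_{\min n_i\to\infty}\frac{\delta(n_1,\dots,n_\ell)}{d_1^{n_1}\cdots d_\ell^{n_\ell}}.
\]
The limit exists by Lemma~\ref{lem:vol}. When $\ell=1$ it is the canonical height of $a_1$. Finally, let $P_i(M,N)$ be the number of points of portrait $(M,N)$ for $f_i$ over $\overline{K(\Lambda)}$. Our second result says that the dual problem has about $V$ times as many solutions as the direct one.

\begin{thm}\label{thm:gen}
The following hold as $\min_i(M_i+N_i)\to\infty$.
\begin{enumerate}
\item We have $\nu\le(V+o(1))\prod_iP_i(M_i,N_i)$.
\item If $V>0$, there is a constant $c>0$ such that $\nu\ge c\prod_i d_i^{M_i+N_i}$ for all admissible portraits with $\min_i(M_i+N_i)$ sufficiently large.
\item Among the portraits for which no $f_i^{M_i}(a_i)$ is a critical value of an iterate of $f_i$ over $\overline{K(\Lambda)}$, we have
\[
\nu=(V+o(1))\prod_iP_i(M_i,N_i).
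\]
\end{enumerate}
\end{thm}

No relation among the sizes of the portraits is required. Since $V$ does not change when $\Lambda$ is shrunk, the solutions in (B) can be found outside any given proper closed subset. For critical marked points there are earlier results of this kind, obtained with bifurcation currents: see \cite{be} for the density of postcritically finite maps in the support of the bifurcation measure, and \cite{gov} for counts of maps whose critical points are periodic. Our arguments are algebraic and apply to arbitrary marked points.

We impose the portraits one at a time, in order of increasing $n=M+N$. Each new portrait is imposed on a curve cut out by the other conditions. On that curve we apply an $abc$ inequality to iterated preimages. This idea comes from \cite{gnt}, and the use of Yamanoi's theorem to obtain simple zeros comes from \cite{gnt2}. The difficulty is that the inequality involves the genus of the curve, whose equations have degree about $d^n$. We observe that the orbits already prescribed have bounded height on the curve. Using them as coordinates shows that the ratio of genus to degree is only $O(n)$, which is negligible against the main term $d^n$. (By Ji and Xie \cite{jx}, this ratio is unbounded in general.)

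Section~\ref{sec:prelim} contains this genus bound, along with the facts about heights that we need. Section~\ref{sec:main} proves a one-parameter estimate and deduces both theorems from it. Section~\ref{sec:further} lists some problems that remain.

\section{Heights and orbit curves}\label{sec:prelim}

\subsection{Heights}
Let $F$ be the function field of a smooth projective curve of genus $g$ over $K$. The \textbf{height} $h(u)$ of $u\in\bbP^1(F)$ is the degree of the corresponding map to $\bbP^1$. We extend $h$ to $\bbP^1(\Fbar)$ by dividing by the degree of the field extension. For distinct $u,u'\in\bbP^1(F)$, let $(u\cdot u')_v$ be the intersection multiplicity of their graphs over the place $v$. Then
\begin{equation}\label{eq:int}
\sum_v(u\cdot u')_v=h(u)+h(u').
\end{equation}

For $f\in F(z)$ of degree $d\ge2$, let $h(f)$ be the projective height of its coefficients. The resultant has degree $2d$ in these coefficients. Hence $f$ has at most $2d\,h(f)$ places of bad reduction, and $|h(f(u))-d\,h(u)|\le(2d-1)h(f)$. The canonical height $\hhat(u)=\lim d^{-n}h(f^n(u))$ of \cite{cs} therefore satisfies
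\begin{equation}\label{eq:can}
|\hhat(u)-h(u)|\le3h(f).
\end{equation}
In particular, preperiodic points have height at most $3h(f)$. Critical points are roots of a form of height at most $2h(f)$, so they have canonical height at most $5h(f)$.

In what follows, $C_q$ denotes a constant that depends only on $q$ and may change from line to line.

\begin{lem}\label{lem:simple}
Let $x,\gamma_1,\dots,\gamma_q\in\bbP^1(F)$ be distinct. The number of pairs $(v,s)$ with $(x\cdot\gamma_s)_v=1$ is at least
\[
(q-5)h(x)-C_q\bigl(\max_s h(\gamma_s)+g+1\bigr).
\]
\end{lem}

\begin{proof}
We may assume $K=\bbC$. Let $m_1$ and $m_2$ count the pairs with $(x\cdot\gamma_s)_v=1$ and $(x\cdot\gamma_s)_v\ge2$, respectively. Yamanoi's theorem \cite[Thm.~2]{yamanoi} states that for each $\eps>0$,
\[
m_1+m_2\ge(q-2-\eps)h(x)-C(q,\eps)\bigl(\max_s h(\gamma_s)+g+1\bigr),
\]
where $C(q,\eps)$ depends only on $q$ and $\eps$. By \eqref{eq:int}, $m_1+2m_2\le q\,h(x)+q\max_s h(\gamma_s)$. Take $\eps=1/2$ and eliminate $m_2$.
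\end{proof}

The points $\gamma_s$ will be supplied by the next lemma.

\begin{lem}\label{lem:pre}
For every finite set $T\subset\bbP^1(\Fbar)$ and every $j\ge0$, we have $|f^{-j}(T)|-2\ge d^j(|T|-2)$. If $\gamma$ is not periodic and $j\ge2$, then $|f^{-j}(\gamma)|\ge2^{j-2}/3$.
\end{lem}

\begin{proof}
The first claim is the Riemann--Hurwitz formula for $f^j$. For the second, let $T$ consist of $\gamma$, a point of $f^{-1}(\gamma)$, and a point of $f^{-2}(\gamma)$. These are distinct, so $|f^{-(j-2)}(T)|\ge2^{j-2}$. This set is covered by the sets $f^{-i}(\gamma)$ with $j-2\le i\le j$, and the last of these is the largest.
\end{proof}

\subsection{Curves cut out by orbit equations}
Let $\Lambda$ be open in a smooth projective variety $\Lbar$ of dimension $\ell$, with hyperplane class $H$. For an irreducible curve $C$ meeting $\Lambda$, write $H_C$ for its degree and $g_C$ for its geometric genus. Heights on $C$ are taken in its function field.

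Let $b\ge2$ be an integer such that $bH-K_{\Lbar}$ is nef. For $1\le i\le\ell-1$, let $f_i$ be a family of maps of degree at most $b$, and let $a_i$ be a marked point. Assume that on $\Lambda$ both are given, without degeneration, by forms of degree at most $b$. An \textbf{orbit equation} is an equation
\[
G_i\bigl(\lambda,\ a_i,\ f_i(a_i),\dots,f_i^{n_i}(a_i)\bigr)=0,
\]
where $G_i$ is multihomogeneous, of degree at most $b$ in $\lambda$ and of total degree at most $b$ in the other variables. Equations are \textbf{transversal} at a common zero if their differentials there are linearly independent.

\begin{lem}\label{lem:genus}
Suppose that $\ell-1$ orbit equations vanish on an irreducible curve $C$ and are transversal at some point of $C\cap\Lambda$. Suppose also that $h(f_i^j(a_i))\le bH_C$ on $C$ for all $i$ and all $0\le j\le n_i$. Put $s=\sum_i(n_i+1)$. Then both $g_C+1$ and the number of places of $C$ over $\Lambda$ where the equations are not transversal are at most $10(s+1)b^2H_C$.
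\end{lem}

\begin{proof}
On $X=\Lbar\times(\bbP^1)^s$, with coordinates $\lambda$ and $x_{i,j}$, consider the equations
\[
x_{i,0}=a_i(\lambda),\qquad x_{i,j+1}=f_{i,\lambda}(x_{i,j}),\qquad G_i(\lambda,x_{i,0},\dots,x_{i,n_i})=0.
\]
There are $\dim X-1\le2s$ of them. They are sections $\sigma_e$ of line bundles $D_e$, and over $\Lambda$ their zero scheme is isomorphic to that of the orbit equations. Lift $C$ to $X$ and let $Y$ be its normalization. Each $D_e$ has degree at most $bH_C+(b+1)bH_C\le3b^2H_C$ on $Y$. Thus $D=K_X+\sum_eD_e$ satisfies
\[
\deg_YD\le bH_C+6sb^2H_C.
\]

Along the zero scheme, $\theta=\bigwedge_e d\sigma_e$ is a section of $\Omega_X^{\dim X-1}\otimes\sum_e D_e=T_X\otimes D$. Locally it is a derivation that kills the $\sigma_e$. At the generic point of $C$ it is nonzero, and the $\sigma_e$ generate the ideal of $C$ there. So $\theta$ preserves the prime ideal of $C$ and induces a nonzero derivation of each of its local rings. In characteristic zero, derivations extend to the normalization \cite{seidenberg}. We obtain a nonzero section of $T_Y\otimes D$, whence $2g_C-2\le\deg_YD$.

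Now choose linear forms $u,u'$ on $\Lbar$ with $u'/u$ nonconstant on $C$. Pairing $\theta$ with $u\,du'-u'\,du$ gives a nonzero section of $D+2H$ on $Y$. It vanishes wherever the equations are not transversal, so there are at most $\deg_YD+2H_C$ such places.
\end{proof}

\subsection{The limit $V$}
Return to the setting of Question~\ref{q:gen}, and fix a smooth projective compactification $\Lbar$ with hyperplane class $H$. Choose $b_0$ so that all $f_i$ and $a_i$ are given generically by forms of degree $b_0$. Let $D_{i,n}$ be the pullback of $\mathcal O(1)$ by $f_i^n(a_i)$. We view it on a normal projective model that dominates $\Lbar$, agrees with it over $\Lambda$, and resolves the finitely many maps under discussion. These classes are globally generated, and $\delta(n_1,\dots,n_\ell)=D_{1,n_1}\cdots D_{\ell,n_\ell}$. Write $D\le D'$ if $D'-D$ is an effective $\mathbb{Q}$-class. Intersection numbers of nef classes are monotone for this order.

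\begin{lem}\label{lem:vol}
There is a constant $C_0$ such that $D_{i,n}\le C_0d_i^nH$ for all $i$ and $n$. The limit $V$ exists, and it is zero if some $a_i$ is preperiodic over $K(\Lambda)$.
\end{lem}

\begin{proof}
We have $D_{i,n+1}=d_iD_{i,n}+b_0H-B$, where the base divisor $B$ is effective and bounded by the divisor of the resultant. So $0\le B\le2d_ib_0H$. Summing a geometric series shows that, for $n\ge m$, the class $d_i^{-n}D_{i,n}-d_i^{-m}D_{i,m}$ lies between $\pm Cd_i^{-m}H$ for a constant $C$. This gives the first claim. Changing one factor at a time then shows that the normalized intersection numbers satisfy the Cauchy criterion. If $a_i$ is preperiodic, only finitely many classes $D_{i,n}$ occur, so $V=0$.
\end{proof}

\section{Realizing portraits}\label{sec:main}

\subsection{One parameter}
Let $f$ be a rational map of degree $d\ge2$ over a field of characteristic zero, and let $\alpha$ be a point that is not preperiodic. Fix a portrait $(M,N)$, put $n=M+N$, and fix $k\ge8$. We will realize $(M,N)$ by making an iterate $f^p(\alpha)$ meet a \textbf{target} in a finite set $Z$, taken over an algebraic closure. There are two ways to do so.

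\smallskip\noindent\textbf{Type I} (for $M\ge k$). Put $p=M-k$ and $Z=\{z:f^{k+N}(z)=f^k(z)\}$. The targets are the points of portrait $(k,N)$.

\smallskip\noindent\textbf{Type II} (for $N>k$). Put $p=n-k$ and $Z=f^{-k}(f^M(\alpha))$. If $M=0$, all points of $Z$ are targets. If $M\ge1$, the targets are those $\gamma\in Z$ with $f^{k-1}(\gamma)\ne f^{M-1}(\alpha)$.

\smallskip
If $(M,N)$ is admissible, then in either type the targets include $f^{-(k-1)}(\gamma')$ for a point $\gamma'$ that is not periodic. By Lemma~\ref{lem:pre},
\begin{equation}\label{eq:targets}
\text{there are at least $2^{k-3}/3>7$ targets.}
\end{equation}

Now let the field be $F$, as in \S\ref{sec:prelim}. Let $G$ be a squarefree binary form over $F$ with zero set $Z$. We say that $f^p(\alpha)$ \textbf{meets $Z$ simply} at $v$ if $G(f^p(\alpha))$ has a simple zero at $v$, once $G$ and the coordinates of $f^p(\alpha)$ are scaled to be primitive at $v$.

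\begin{prop}\label{prop:one}
For $k\ge8$ and $q\ge7$ there is an integer $N^*(k,q)>k$ with the following property. Suppose that $\hhat(\alpha)>0$ and that there are at least $q$ targets. In type II, suppose also that $N\ge N^*(k,q)$. Then there are at least
\[
(q-6)d^p\,\hhat(\alpha)-C_q\bigl(E\,h(f)+g+1\bigr)
\]
places of good reduction at which $\alpha$ has portrait $(M,N)$ and $f^p(\alpha)$ meets $Z$ simply. Here $E=d^{4(k+N)}$ in type I and $E=Nd^{4k}$ in type II.
\end{prop}

\begin{proof}
Put $x=f^p(\alpha)$ and $\beta=f^M(\alpha)$. In type I, let
\[
Z^+=Z,\qquad e=2d^{k+N},\qquad\Theta=3h(f).
\]
In type II, let
\[
Z^+=Z\cup f^{-1}(\beta),\qquad e=2d^k,\qquad\Theta=d^M\hhat(\alpha)+3h(f).
\]
In both types $Z^+$ is Galois stable and has at most $e$ points, each of height at most $\Theta$ by \eqref{eq:can}.

Let $S$ be the set of places $v$ at which $f$ has bad reduction, or at which two points of $Z^+$ have the same reduction for some extension of $v$. Two points of $Z^+$ generate a field of degree at most $e^2$. Applying \eqref{eq:int} in these fields gives
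\[
|S|\le2d\,h(f)+e^4\Theta\le(d+e^4)\Theta.
\]

Choose targets $\gamma_1,\dots,\gamma_q$, and let $F'$ be the field they generate over $F$. Write $\Delta$ for its degree and $g'$ for its genus. Outside $S$, inertia fixes $Z^+$ pointwise, so $F'/F$ is unramified there. Hence $g'+1\le\Delta(g+|S|+2)$.

The point $x$ is not a target, because its canonical height is larger. Apply Lemma~\ref{lem:simple} over $F'$. At most $q\Delta|S|$ of the resulting pairs lie over $S$, and at most $\Delta$ of them lie over each place outside $S$. Since $h(x)\ge d^p\hhat(\alpha)-3h(f)$, we obtain at least
\begin{equation}\label{eq:count}
(q-5)d^p\hhat(\alpha)-C_q\bigl((d+e^4)\Theta+g+1\bigr)
\end{equation}
places $v\notin S$ over which $x$ meets some $\gamma_s$ with multiplicity one. At such a place $x$ meets no other point of $Z$, so it meets $Z$ simply.

In type I, the set $Z$ is forward invariant and reduces injectively. So the reduction of $\gamma_s$ has portrait $(k,N)$, and that of $\alpha$ has portrait $(M,N)$. The proposition follows in this case.

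In type II, we have $f^n(\alpha)\equiv\beta$ at $v$. If $M\ge1$, we also have
\[
f^{n-1}(\alpha)\equiv f^{k-1}(\gamma_s)\not\equiv f^{M-1}(\alpha),
\]
since the last two are distinct points of $Z^+$. Thus $\alpha$ has portrait $(M,N')$ at $v$ for some $N'$ dividing $N$. By \eqref{eq:int} and \eqref{eq:can}, the number of places with $N'<N$ is at most
\[
\sum_{1\le N'\le N/2}\bigl(h(f^{M+N'}(\alpha))+h(\beta)\bigr)\le4d^{M+N/2}\hhat(\alpha)+3Nh(f).
\]
Subtract this from \eqref{eq:count}. The error terms involving $\hhat(\alpha)$ add up to at most $(C_qd^{4k}+4d^{N/2})d^M\hhat(\alpha)$. This is at most $d^p\hhat(\alpha)$ once $N$ is large in terms of $k$ and $q$ alone.
\end{proof}

\subsection{Several parameters}
We use the setting of Question~\ref{q:gen}, with $n_i=M_i+N_i$ and $d=\max d_i$. Fix $k\ge8$ and an integer $N^\dagger>k$ with $N^\dagger\ge N^*(k,q)$ for all $7\le q\le d^k$. Give the $i$th portrait type I if $N_i<N^\dagger$, and type II otherwise. This makes sense once $n_i\ge N^\dagger+k$. Let $p_i$, $Z_i$, and the number $q_i$ of targets be those attached to $(f_i,a_i)$ over $K(\Lambda)$. Only finitely many values of $q_i$ occur.

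\begin{prop}\label{prop:lower}
Suppose that $V>0$, and let $\eps>0$. If the portraits are admissible and $\min n_i$ is sufficiently large, then
\[
\nu\ge\bigl(V-(3\ell+1)\eps\bigr)\prod_iu_i,\qquad\text{where }u_i=(q_i-6)d_i^{p_i}.
\]
\end{prop}

\begin{proof}
Relabel so that $n_1\le\dots\le n_\ell$. Shrink $\Lambda$ so that the forms of degree $b_0$ defining the $f_i$ and $a_i$ do not degenerate on it. By Lemma~\ref{lem:vol} and \eqref{eq:targets}, $q_i\ge7$. Hence $u_i\ge d_i^{\,n_i-k-N^\dagger}$.

\smallskip\noindent\textbf{Step 1: The equations.}
The construction involves integers $m$ and $M^\dagger\ge1$, which are chosen in Step 2. For each $i$ we define an equation $E_i$.

If the $i$th portrait has type II and $M_i\ge M^\dagger$, let $E_i$ be the equation $f_i^{n_i}(a_i)=f_i^{M_i}(a_i)$.

In the remaining cases, only finitely many sets $Z_i$ occur. For each of them, choose a squarefree binary form $G$ with zero set $Z_i$ whose coefficients are forms in $\lambda$, and let $E_i$ be the equation $G(\lambda,f_i^{p_i}(a_i))=0$. Shrink $\Lambda$ to the complement of a hypersurface so that, at every point of the scheme $\Lambda$, each such $G$ specializes to a squarefree form defining the corresponding set $Z$, and the number of targets stays the same.

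In all cases, $E_i$ implies $f_i^{n_i}(a_i)=f_i^{M_i}(a_i)$, and it holds wherever $a_i$ has portrait $(M_i,N_i)$. We also use auxiliary equations $E_i'$, namely $f_i^m(a_i)=y_i$ for general constants $y_i$.

For $0\le j\le\ell$, let $I_j$ be the set of $\lambda\in\Lambda$ at which $E_1,\dots,E_j,E'_{j+1},\dots,E'_\ell$ hold transversally and $a_i$ has portrait $(M_i,N_i)$ for all $i\le j$. Then $|I_\ell|\le\nu$. We will show by induction that
\begin{equation}\label{eq:ind}
|I_j|\ge\bigl(V-(3j+1)\eps\bigr)\prod_{i\le j}u_i\prod_{i>j}d_i^m.
\end{equation}

\smallskip\noindent\textbf{Step 2: The constants.}
Written out in $\lambda$, the equation $E_i'$ has degree $O(d_i^m)$. The equation $E_i$ has degree $O(d_i^{n_i})=O(u_i)$, plus the degree of $G$ in $\lambda$. The implied constants do not depend on $m$ or $M^\dagger$, and the degree of $G$ in $\lambda$ is at most $u_i$ once $n_i$ is large. Put
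\[
W_j=\prod_{i<j}u_i\prod_{i>j}d_i^m.
\]
By B\'ezout's inequality \cite[Ex.~12.3.1]{fulton}, there is a constant $C_1$, independent of $m$ and $M^\dagger$, such that the one-dimensional components of the system
\begin{equation}\label{eq:system}
E_1,\dots,E_{j-1},E'_{j+1},\dots,E'_\ell
\end{equation}
have total degree at most $C_1W_j$. Put $\eta=\eps/C_1$. Choose $m$ and $M^\dagger$ so that
\[
3b_02^{-m}\le\eta,\qquad\delta(m,\dots,m)\ge(V-\eps)\prod_id_i^m,\qquad2^{M^\dagger}\eta>5d^kb_0.
\]
The second inequality is \eqref{eq:ind} for $j=0$. From now on, implied constants may depend on all of these choices, but not on the portraits. We assume $n_1\ge m$.

\smallskip\noindent\textbf{Step 3: The induction.}
Assume \eqref{eq:ind} for $j-1$. Each point of $I_{j-1}$ is a smooth point of exactly one curve $C$ in the zero locus of \eqref{eq:system}. On that curve the function $f_j^m(a_j)$ is nonconstant, and it takes the value $y_j$ at the given point. Summing over these curves gives
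\[
\sum_Ch_C(f_j^m(a_j))\ge|I_{j-1}|\ge\bigl(V-(3j-2)\eps\bigr)d_j^mW_j.
\]
We have $h_C(f_j)\le b_0H_C$, so \eqref{eq:can} yields
\[
\hhat_C(a_j)\ge d_j^{-m}h_C(f_j^m(a_j))-\eta H_C.
\]
Discard the curves with $\hhat_C(a_j)<\eta H_C$. Since $\eta\sum_C H_C\le\eps W_j$, the remaining curves satisfy
\begin{equation}\label{eq:mass}
\sum_C\hhat_C(a_j)\ge(V-3j\eps)W_j.
\end{equation}

Fix a remaining curve $C$. We claim that there are at least $q_j$ targets over its function field, and that $E_j$ restricts to the equation $G(f_j^{p_j}(a_j))=0$ with $G$ squarefree, primitive at all places over $\Lambda$, and defining $Z$. In type I, and in type II with $M_j<M^\dagger$, this was arranged in Step 1. In the other case,
\[
\hhat_C(f_j^{M_j}(a_j))\ge2^{M^\dagger}\eta H_C>5d^kh_C(f_j).
\]
So $f_j^{M_j}(a_j)$ is not a critical value of $f_j^k$ on $C$. It has $d_j^k$ distinct preimages, of which $(d_j-1)d_j^{k-1}\ge q_j$ are targets, and the claim follows.

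On $C$, the point $a_i$ is preperiodic if $i<j$, and it is an iterated preimage of a constant if $i>j$. By \eqref{eq:can}, all orbit points appearing in \eqref{eq:system} have height at most $6b_0H_C$. Lemma~\ref{lem:genus} therefore applies with $s\le\ell(n_j+1)$ and with $b$ independent of the portraits. It gives $g_C+1=O(n_jH_C)$. Proposition~\ref{prop:one} now provides
\[
u_j\hhat_C(a_j)-O(n_jH_C)
\]
places of $C$ at which $a_j$ has portrait $(M_j,N_j)$ and $f_j^{p_j}(a_j)$ meets $Z$ simply. We remove three kinds of places.
\begin{itemize}
\item There are $O(H_C)$ places outside $\Lambda$.
\item By Lemma~\ref{lem:genus}, there are $O(n_jH_C)$ places where \eqref{eq:system} is not transversal.
\item There are $O(n_jH_C)$ places where some $a_i$ with $i<j$ does not have portrait $(M_i,N_i)$. Indeed, given $E_i$, having this portrait amounts to at most $N_i$ conditions, each saying that two points in the orbit of $a_i$ are different. These hold at a point of $I_{j-1}$ on $C$. By \eqref{eq:int}, each of them fails at no more than $6b_0H_C$ places.
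\end{itemize}
The surviving places are smooth points of the zero scheme of \eqref{eq:system}. They therefore give distinct points of $\Lambda$, even as $C$ varies. Since $E_j$ has a simple zero at each of them, they belong to $I_j$. By \eqref{eq:mass},
\[
|I_j|\ge(V-3j\eps)u_jW_j-O(n_jW_j).
\]
As $u_j\ge2^{\,n_j-k-N^\dagger}$, this proves \eqref{eq:ind} once $n_j$ is large.
\end{proof}

\subsection{Normal polynomials near infinity}
Let $d\ge3$ and $r=d-2$. Fix distinct $x_1,\dots,x_r\in K$ and portraits $(M_i,N_i)$, and put $n_i=M_i+N_i$. We identify normal polynomials with points of $\bbA^{d-1}$. The next lemma uses the classical symbolic dynamics of polynomials with a large coefficient.

\begin{lem}\label{lem:curve}
There is an irreducible curve $C\subset\bbA^{d-1}$ on which $c_{d-2}$ is nonconstant and whose generic point $f$ has the following properties.
\begin{enumerate}
\item Each $x_i$ has portrait $(M_i,N_i)$ under $f$.
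\item The $r$ equations $f^{n_i}(x_i)=f^{M_i}(x_i)$ are transversal at $f$.
\item For every $N$, the polynomial $f$ has a point of portrait $(1,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q(z)=\prod_i(z-x_i)$ and $\sigma=\sum_i x_i$, and let $L_1,\dots,L_r$ be the Lagrange basis for the points $x_i$. Each normal polynomial can be written uniquely as
\[
f_y(z)=Q(z)(z^2+\sigma z+t)+\sum_ly_lL_l(z).
\]
Here $y_i=f_y(x_i)$, and $c_{d-2}-t$ is constant.

Work over $K((1/R))$, with $K$ trivially valued and $|R|>1$, and set $t=-R^2$. Let $U$ be the closed disk of radius $|R|$ about $0$, and suppose $y\in U^r$. The quadratic $z^2+\sigma z-R^2$ has two roots $\rho_\pm$ in this field, with $|\rho_\pm|=|\rho_+-\rho_-|=|R|$. Let $U_1,\dots,U_r,U_+,U_-$ be the closed disks of radius $|R|^{-1}$ about $x_1,\dots,x_r,\rho_+,\rho_-$. They are disjoint and lie in $U$.

On $U_i$ we have $|L_l|\le1$, and $f_y$ multiplies distances by $|R|^2$. On $U_\pm$ we have $|L_l|\le|R|^{r-1}$, and $f_y$ multiplies distances by $|R|^{r+1}$. In each case, the image is a disk about $0$ that contains $U$. On all $d$ disks,
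\begin{equation}\label{eq:expand}
|f_y'|\ge|R|^2\qquad\text{and}\qquad|L_l|\le|R|^{-2}|f_y'|.
\end{equation}
So $f_y$ has $d$ inverse branches on $U$, and each is $|R|^{-2}$-Lipschitz in the point and in $y$.

It follows that each infinite word $w=w_0w_1\cdots$ in the letters $1,\dots,r,+,-$ determines a unique point $z_y(w)$ with $f_y^j(z_y(w))\in U_{w_j}$ for all $j$. This point is $|R|^{-2}$-Lipschitz in $y$. Its portrait is the portrait of $w$ under the shift, which will give (C).

For each $i$, choose a word $w^{(i)}$ that begins with $i$ and has portrait $(M_i,N_i)$. If $M_i=0$, repeat the block consisting of $i$ and $N_i-1$ letters $+$. If $M_i\ge1$, begin with $i$ and $M_i-1$ letters $-$, and then repeat the block consisting of $N_i-1$ letters $-$ followed by one $+$. Let $\tilde w^{(i)}$ be the shift of $w^{(i)}$. The map $y\mapsto(z_y(\tilde w^{(i)}))_i$ is a contraction of $U^r$, so it has a fixed point $y$. Since $x_i\in U_i$ and $f_y(x_i)=y_i$, we have $x_i=z_y(w^{(i)})$. This gives (A).

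Fix $i$. Put $z_j=f_y^j(x_i)$, and let $\xi_j$ be the gradient of $z_j$ with respect to $y$. Then $\xi_0=0$, the vector $\xi_1$ is the standard basis vector $e_i$, and
\[
\xi_{j+1}=f_y'(z_j)\xi_j+(L_l(z_j))_l.
\]
By \eqref{eq:expand} and induction,
\[
\xi_j=\Pi_j\bigl(e_i+O(|R|^{-2})\bigr)\quad\text{for }j\ge1,\qquad\text{where }\Pi_j=\prod_{1\le l<j}f_y'(z_l).
\]
Since $|\Pi_{j+1}|\ge|R|^2|\Pi_j|$, we get $\xi_{n_i}-\xi_{M_i}=\Pi_{n_i}(e_i+O(|R|^{-2}))$. These $r$ vectors are linearly independent, which gives (B).

Thus $f_y$ is a point at which the zero scheme of the $r$ equations is smooth of dimension one. As $t$ is transcendental over $K$, it is the generic point of a curve $C$.
\end{proof}

The remaining marked point has a canonical height that we can compute exactly. Let $H_C$ be the degree of the closure of $C$ in $\bbP^{d-1}$, so that $H_C=h(f)$.

\begin{lem}\label{lem:last}
If $x_0\in K$ is different from $x_1,\dots,x_r$, then $\hhat(x_0)=H_C/d$ on $C$.
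\end{lem}

\begin{proof}
At a place where all $c_j$ are integral, so is the orbit of $x_0$. At any other place, put
\[
\|f\|=\max_j|c_j|>1\qquad\text{and}\qquad\rho=\max_j|c_j|^{1/(d-j)}.
\]
Then $1<\rho<\|f\|$, and $|f(z)|=|z|^d$ whenever $|z|>\rho$. Hence the preperiodic points $f(x_1),\dots,f(x_r)$ have absolute value at most $\rho$.

The vector $(f(x_i)-x_i^d)_{0\le i\le r}$ is the image of $(c_0,\dots,c_{d-2})$ under an invertible Vandermonde matrix over $K$. So $\max_{0\le i\le r}|f(x_i)|=\|f\|$, and this maximum must be attained at $i=0$. Therefore $|f^{j+1}(x_0)|=\|f\|^{d^j}$. Summing over the places gives $h(f^{j+1}(x_0))=d^jh(f)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For (A), take a general $K$-point of the curve in Lemma~\ref{lem:curve}.

For (B), relabel so that $n=M_0+N_0$ is the largest of the sums $M_i+N_i$. Let $C$ be the curve of Lemma~\ref{lem:curve} for $x_1,\dots,x_r$. The orbits of these points have height at most $3H_C$ on $C$. So Lemma~\ref{lem:genus} applies on $\Lbar=\bbP^{d-1}$ with $b=d$ and $s+1\le d(n+1)$, and it gives
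\[
g_C+1\le10d^3(n+1)H_C.
\]

The only normal polynomials that are totally ramified at a finite point are the $z^d+c$, and $c_{d-2}\ne0$ on $C$. Together with Lemma~\ref{lem:curve}(C), this shows that $(M_0,N_0)$ is admissible for $(f,x_0)$.

Apply Proposition~\ref{prop:one} with $k=8$ and $q=7$, as \eqref{eq:targets} permits. Use type I if $N_0<N^*(8,7)$, and type II otherwise. The integer $N^*(8,7)$ is absolute. By Lemma~\ref{lem:last}, there is therefore an absolute constant $A$ such that, if $n\ge A$, the point $x_0$ has portrait $(M_0,N_0)$ at no fewer than
\[
(d^{\,n-A}-nd^A)H_C
\]
places of good reduction. These places lie over $\bbA^{d-1}$.

For each $i\ge1$, the point $x_i$ keeps its portrait unless one of at most $n$ pairs of distinct points in its orbit collide. By \eqref{eq:int}, this excludes at most $6dnH_C$ places in all. Some place remains if
\[
d^{\,n-A}>nd^A+6dn.
\]
This holds for all $d\ge3$ once $n$ exceeds an absolute constant.
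\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Part (B) follows from Proposition~\ref{prop:lower} with $k=8$ and $\eps=V/(6\ell+2)$, because $u_i\ge d_i^{\,n_i-k-N^\dagger}$.

For (A) and (C), we assign types and integers $p_i$ as in Proposition~\ref{prop:lower}. Put
\[
\bar q_i=\begin{cases}P_i(k,N_i)&\text{in type I},\\ d_i^k&\text{in type II with }M_i=0,\\(d_i-1)d_i^{k-1}&\text{in type II with }M_i\ge1.\end{cases}
\]
We first attach to each $i$ an effective divisor $\Gamma_i$ on $\Lambda\times\bbP^1\times\bbP^1$, with coordinates $(\lambda,z,w)$.
\begin{itemize}
\item In type I, $\Gamma_i$ is the union of those components of $\{f_i^{k+N_i}(z)=f_i^k(z)\}$ on which $z$ generically has portrait $(k,N_i)$.
\item In type II with $M_i=0$, it is $\{f_i^k(z)=w\}$.
\item In type II with $M_i\ge1$, it is $\{f_i^k(z)=f_i(w)\}-\{f_i^{k-1}(z)=w\}$.
\end{itemize}
The degree of $\Gamma_i$ in $z$ is $\bar q_i$. Its degree in $w$ is $0$ in type I and at most $d_i$ in type II.

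Substitute $z=f_i^{p_i}(a_i)$ and $w=f_i^{\max(M_i-1,0)}(a_i)$. The resulting equation implies $f_i^{n_i}(a_i)=f_i^{M_i}(a_i)$, and it holds wherever $a_i$ has portrait $(M_i,N_i)$. In type I, the latter is true because every component of $\{f_i^{k+N_i}(z)=f_i^k(z)\}$ dominates $\Lambda$, and having portrait $(k,N_i)$ is an open condition on this divisor. Thus each parameter counted by $\nu$ is an isolated solution of these $\ell$ equations. If $\bar q_i=0$ for some $i$, then $\nu=0=P_i(M_i,N_i)$, so we exclude this case. Then $\bar q_i\ge2^{k-3}/3$ by Lemma~\ref{lem:pre}.

Let $\eps>0$ be small. We claim that, if $k$ and then $N^\dagger$ are chosen large enough,
\begin{equation}\label{eq:P}
1-\eps\le\frac{P_i(M_i,N_i)}{\bar q_id_i^{p_i}}\le1+\eps.
\end{equation}
In type I, Lemma~\ref{lem:pre} gives $(\bar q_i-2)d_i^{p_i}\le P_i(M_i,N_i)\le\bar q_id_i^{p_i}$. For type II, recall that $f_i$ has only finitely many parabolic cycles \cite{milnor}, so the fixed points of its iterates have bounded multiplicity. Hence $P_i(0,N)\sim d_i^N$. For large $N$, no cycle of period $N$ meets a critical orbit, and then $P_i(M,N)=(d_i-1)d_i^{M-1}P_i(0,N)$ for all $M\ge1$. This proves the claim.

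Only finitely many divisors $\Gamma_i$ occur. After adding a divisor from $\Lbar$ that misses the solutions being counted, we may regard the $i$th equation as a section of the globally generated class $\bar q_iD_{i,p_i}+R_i$. Here $R_i=bH$ in type I and $R_i=d_iD_{i,\max(M_i-1,0)}+bH$ in type II, with $b$ independent of the portraits. The number of isolated solutions is at most the intersection number of these classes \cite[Thm.~12.2]{fulton}.

In type II we have $\bar q_id_i^{p_i}\ge d_i^{M_i+N^\dagger-1}$. So by Lemma~\ref{lem:vol}, if $N^\dagger$ and then $\min n_i$ are large, we have $R_i\le\eps\bar q_id_i^{p_i}H$ in both types. Therefore
\[
\nu\le\bigl(V+O(\eps)\bigr)\prod_i\bar q_id_i^{p_i},
\]
with an implied constant that depends only on the families and marked points. Together with \eqref{eq:P}, this proves (A).

For (C), we may assume $V>0$. The hypothesis gives $q_i=\bar q_i$ for all $i$, and it shows that the portraits are admissible. Take $k$ so large that $6/\bar q_i\le\eps$. Proposition~\ref{prop:lower} and \eqref{eq:P} then give
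\[
\nu\ge(V-O(\eps))\prod_iP_i(M_i,N_i),
\]
which with (A) completes the proof.
\end{proof}

\section{Further questions}\label{sec:further}

We have not computed the constant $n_0$ of Theorem~\ref{thm:poly}, which depends on the constant in Yamanoi's theorem. The example in the introduction shows that $n_0\ge3$. For each $d\ge3$, only finitely many tuples of portraits remain undecided, and we have not classified the failures among them. A complete list, like the one in \cite{doyle1} for $d=2$, would be of interest. One may ask in particular whether, for large $d$, every failure has all but one of the points $x_i$ fixed.

Theorem~\ref{thm:gen} shows that $V>0$ is exactly the condition under which the number of isolated solutions has the expected order of magnitude. It does not explain when $V$ vanishes. One expects this to happen only because of isotriviality or a dynamical relation among the pairs $(f_i,a_i)$.

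Finally, one can pose Question~\ref{q:gen} for a marked point in a family of endomorphisms of $\bbP^\ell$ over a base of dimension $\ell$. The proof of Lemma~\ref{lem:genus} does not use that the fibers are curves in any essential way. However, a portrait is then no longer a condition of codimension one, so a substitute for Proposition~\ref{prop:one} would be needed.

\begin{thebibliography}{99}

\bibitem{baker} I. N. Baker, \emph{Fixpoints of polynomials and rational functions}, J. London Math. Soc. \textbf{39} (1964), 615--622.

\bibitem{be} X. Buff and A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, Complex dynamics: families and friends, A K Peters, 2009, 491--512.

\bibitem{cs} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{doyle1} J. R. Doyle, \emph{Preperiodic portraits for unicritical polynomials}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1501.06821.

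\bibitem{doyle2} J. R. Doyle, \emph{Preperiodic portraits for unicritical polynomials over a rational function field}, Trans. Amer. Math. Soc. \textbf{370} (2018); arXiv:1603.08138.

\bibitem{fg} X. Faber and A. Granville, \emph{Prime factors of dynamical sequences}, J. Reine Angew. Math. \textbf{661} (2011), 189--214.

\bibitem{fulton} W. Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{gov} T. Gauthier, Y. Okuyama, and G. Vigny, \emph{Hyperbolic components of rational maps: quantitative equidistribution and counting}, Comment. Math. Helv. \textbf{94} (2019), 347--398.

\bibitem{gnt} D. Ghioca, K. Nguyen, and T. J. Tucker, \emph{Portraits of preperiodic points for rational maps}, Math. Proc. Cambridge Philos. Soc. \textbf{159} (2015), 165--186; arXiv:1407.1573.

\bibitem{gnt2} D. Ghioca, K. Nguyen, and T. J. Tucker, \emph{Squarefree doubly primitive divisors in dynamical sequences}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018), 551--572.

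\bibitem{is} P. Ingram and J. H. Silverman, \emph{Primitive divisors in arithmetic dynamics}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), 289--302.

\bibitem{jx} Z. Ji and J. Xie, \emph{Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation}, preprint (2026), arXiv:2607.12561.

\bibitem{milnor} J. Milnor, \emph{Dynamics in one complex variable}, third ed., Princeton University Press, 2006.

\bibitem{seidenberg} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem{yamanoi} K. Yamanoi, \emph{The second main theorem for small functions and related problems}, Acta Math. \textbf{192} (2004), 225--294.

\end{thebibliography}

\end{document}
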